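\documentclass[a4paper,10pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\NN}{{\mathbb{N}}}
\newcommand{\ZZ}{{\mathbb{Z}}}
\newcommand{\RR}{{\mathbb{R}}}
\newcommand{\CC}{{\mathbb{C}}}
\newcommand{\g}{{\mathfrak{g}}}
\newcommand{\EE}{{\mathcal{E}}}
\newcommand{\sdim}{\operatorname{sdim}}
\newcommand{\sch}{\operatorname{sch}}
\newcommand{\ad}{\operatorname{ad}}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{defi}[theo]{Definition}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{rema}[theo]{Remark}

\begin{document}

\title{A characterization of denominator formulae \\ by quadrics of arbitrary signature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By a theorem of Aoki and Kawanoue, a product \(\prod(1-e^s)^{m(s)}\) with positive exponents, whose expansion is supported on a sphere or a paraboloid, is the denominator of a finite or affine root system. We extend this characterization to exponents of either sign and to quadrics of any signature. For finite products and products of affine type no further hypothesis is needed: the support lies on a quadric if and only if the product is a twisted denominator of a sum of finite-dimensional and affine contragredient Lie superalgebras. For products which are locally finite on an arbitrary open cone, we obtain a characterization which covers all symmetrizable Kac--Moody algebras and, in Lorentzian signature, Borcherds algebras. An example shows that the natural common generalization of these two theorems is false.
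\end{abstract}

\bigskip
\noindent{\underline{\bf Notation}}

\smallskip
\noindent
We write \(\NN\) and \(\NN_0\) for the positive and the non-negative integers. Throughout, \(V\) is a finite-dimensional real vector space with a symmetric bilinear form \((\cdot,\cdot)\), which may be indefinite or degenerate. If \((\alpha,\alpha)\neq0\), we put \(\alpha^\vee:=2(\alpha,\cdot)/(\alpha,\alpha)\in V^*\) and \(w_\alpha(\lambda):=\lambda-\alpha^\vee(\lambda)\alpha\). For \(\rho\in V^*\) we put
\[
 q_\rho(\lambda):=(\lambda,\lambda)-2\rho(\lambda),\qquad
 Q_\rho:=\{\,\lambda\in V\mid q_\rho(\lambda)=0\,\}.
\]
Lines \(\ell\) and planes \(P\) pass through the origin.

\section{Introduction}

In the Weyl denominator formula
\[
 \prod_{\alpha\in R^+}(1-e^\alpha)=\sum_{w\in W}(\det w)\,e^{\rho-w\rho}
\]
all exponents on the right lie on a sphere. The reason is the Casimir operator, and it is quite general. The denominator of any contragredient Lie superalgebra with a symmetric Cartan matrix is supported on a quadric.

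Aoki and Kawanoue \cite{AK} proved a converse in two cases. Consider
\[
 F(m)=\prod_s(1-e^s)^{m(s)},\qquad m(s)\geqq0 .
\]
If the product is finite and supported on a sphere, it comes from a finite root system. If it is of affine type, irreducible and supported on a paraboloid, it comes from an affine root system. They also showed by examples that the first statement fails for infinite products and for negative exponents.

Here we allow any integers \(m(s)\) and any quadric. For finite products and products of affine type the answer is complete (Theorem \ref{theo:super}). The products supported on a quadric are exactly the denominators of sums of finite-dimensional and affine contragredient Lie superalgebras, where the variables may be multiplied by constants. In particular, apart from factors orthogonal to all the others, the finite products come from the simple Lie algebras and from
\[
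 A(r,n),\quad B(r,n),\quad C(n),\quad D(r,n),\quad D(2,1;a),\quad F(4),\quad G(3).
\]

Beyond affine type we work with an arbitrary open cone on which the product is locally finite, and we assume only that \(m\geqq0\) on isotropic walls (Theorem \ref{theo:even}). This assumption is empty for spheres, paraboloids and Lorentzian quadrics. The theorem contains both results of \cite{AK}, accounts for both of their counterexamples, and characterizes the denominators of all symmetrizable Kac--Moody algebras. For a general cone the assumption on isotropic walls cannot be dropped, even if superalgebras are admitted (Remark \ref{rema:false}).

The closest results that we know besides \cite{AK} assume modularity and a positive definite lattice. Wang \cite{Wa} showed that theta blocks of singular weight come from root systems. Sun, Wang and Williams \cite[Theorem 1.2]{SWW} showed that holomorphic theta quotients of singular weight come from simple Lie algebras and \(\mathfrak{osp}(1|2r)\); they also attach Borcherds superalgebras to automorphic products of singular weight. Root systems with isotropic roots were classified from their reflection axioms by Serganova \cite{Se} and by Gorelik and Shaviv \cite{GS}. Sergeev and Veselov \cite{SV} constructed factorized eigenfunctions from Serganova's systems, which is the direction opposite to ours.

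We borrow several ideas. The use of the intersection of a quadric with a line is from \cite{AK}. Adding simple roots in order to match a given series goes back to Borcherds, and to Gritsenko and Nikulin \cite{GN}. The logarithmic form of the quadric condition is Peterson's recursion, and splitting such identities over planes is familiar from Calogero--Moser theory. The two main steps of our proof are a wall-crossing argument, which bounds the roots of the algebra so constructed, and the construction of a consistent parity when there are isotropic walls.

In \S2 we set up the wall-crossing argument and treat Lie algebras. In \S3 we treat Lie superalgebras.

\section{The case corresponding to Lie algebras}

\subsection{Contragredient Lie superalgebras}

Let \(h\in V^*\); we call \(h(\lambda)\) the height of \(\lambda\). A family of vectors is \emph{\(h\)-finite} if, for every \(C\), only finitely many members have height at most \(C\). It is \emph{\(h\)-positive} if moreover all heights are positive. Formal series \(\sum c_\lambda e^\lambda\) with \(h\)-finite support form a ring, and an \(h\)-positive set generates an \(h\)-finite monoid.

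We fix a nonempty open convex cone \(T\subset V^*\), possibly \(V^*\) itself, and an element \(h_0\in T\). A family is \emph{\(T\)-finite} if it is \(h\)-finite for all \(h\in T\). Put
\[
 T^\vee:=\{\,\lambda\in V\mid h(\lambda)\geqq0\text{ for all }h\in T\,\}.
\]
A line \(\ell\) is a \emph{wall} if some \(h\in T\) vanishes on it, or equivalently if \(\ell\cap T^\vee=\{0\}\).

Let \(k\) be a commutative ring. A \emph{monomial} of \emph{weight} \(\alpha\) is an expression \(ce^\alpha\) with \(c\in k^\times\).

\begin{defi}
A datum on \(Q_\rho\) is a countable family \(\Pi=(u_i,p_i)_{i\in I}\) of monomials \(u_i=c_ie^{\alpha_i}\) with \(\alpha_i\in Q_\rho\), and of parities \(p_i\in\{0,1\}\). Its members are called generators.
\end{defi}

Let \(\g(\Pi)\) be the contragredient Lie superalgebra with Cartan matrix \(a_{ij}=(\alpha_i,\alpha_j)\), and let \(X_i\), of parity \(p_i\), be its positive Chevalley generators. We grade it by the free abelian group on \(I\), even when the \(\alpha_i\) are linearly dependent. Let \(\Delta^+\) be the set of positive roots. A root \(\mu=(\mu_i)\) has the monomial \(u^\mu=\prod u_i^{\mu_i}\), of weight \(\bar\mu=\sum\mu_i\alpha_i\). If \((\alpha_i)\) is \(h\)-positive for some \(h\), the \emph{twisted denominator}
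\[
 D(\Pi):=\prod_{\mu\in\Delta^+}(1-u^\mu)^{\sdim\g_\mu}
\]
is a formal series. Here \(\sdim\) is the dimension, taken with a minus sign for odd spaces. We call \(\Pi\) \emph{\(T\)-finite} if \((\bar\mu)_{\mu\in\Delta^+}\) is \(T\)-finite and \(h_0\)-positive.

We use the following standard facts. See \cite[Proposition 9.8]{Ka3} and \cite{Ka2} for the first, and \cite[\S\S2--4]{HS} and \cite{GHS} for the others. For infinite \(I\) they follow by passing to finite subsets.
\begin{description}
\item[(C1)] \(D(\Pi)\) is supported on \(Q_\rho\).
\item[(C2)] The roots supported on a subset of \(I\), with their multiplicities, are those of the corresponding subdatum. If \(a_{ij}=0\), then \([X_i,X_j]=0\). A multiple \(n\geqq2\) of the \(i\)-th simple root is a root exactly when \(n=2\), \(p_i=1\) and \(a_{ii}\neq0\).
\item[(C3)] For \(i\neq j\), the string \((\ad X_i)^nX_j\) terminates exactly in the following cases:
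\begin{itemize}
\item \(a_{ii}\neq0\) and \(n_{ij}:=-2a_{ij}/a_{ii}\) lies in \(2^{p_i}\NN_0\);
\item \(a_{ii}=a_{ij}=0\), where we put \(n_{ij}:=0\);
\item \(a_{ii}=0\neq a_{ij}\) and \(p_i=1\), where we put \(n_{ij}:=1\).
\end{itemize}
If this holds for all \(j\neq i\), we call \(i\) \emph{reflectable}.
\item[(C4)] Let \(i\) be reflectable. Replace \(u_i\) by \(u_i^{-1}\), and replace \((u_j,p_j)\) by \((u_ju_i^{n_{ij}},\,p_j+n_{ij}p_i \bmod 2)\) for \(j\neq i\). This \emph{reflection} gives a datum, on some \(Q_{\rho'}\), with the same algebra. Its positive roots are the old ones, except that the multiples of the \(i\)-th simple root change sign.
\end{description}
By {\bf(C3)}, in a \(T\)-finite datum every generator with weight outside \(T^\vee\) is reflectable.

In the proofs we use two special settings.
\begin{itemize}
\item The \emph{even setting}: \(k=\ZZ\), and all generators are even.
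\item The \emph{super setting}: \(k\) is the group ring \(\ZZ[\CC^\times]\), with basis \([c]\) (\(c\in\CC^\times\)). Only the monomials \([c]e^\alpha\) are used, with either parity.
\end{itemize}
In both settings the \emph{signed monomial} \(v_i:=(-1)^{p_i}u_i\) determines \((u_i,p_i)\). The possible signed monomials are the elements of a \(\ZZ\)-basis of \(k[V]\) and their negatives. We call \(\Pi\) \emph{reduced} if \(v_i\neq-v_j\) for all \(i,j\). Then a nonempty sum of the \(v_i\) is never zero.

\begin{lemm}\label{lemm:exist}
In either setting, let \(F\) be a series supported on \(Q_\rho\) such that \(F-1\) has \(h_0\)-positive support. Then \(F=D(\Pi)\) for a unique reduced datum with \(h_0\)-positive weights. These weights lie in the monoid generated by the support of \(F\).
\end{lemm}

\begin{proof}
Adding generators of weight \(\gamma\) changes \(D(\Pi)\) by \(-\sum v_i\) and by terms of greater height. We run through the monoid in order of height. At each stage \(F-D(\Pi)\) is supported on \(Q_\rho\) by {\bf(C1)}. Hence its lowest terms can be removed by new generators, and there is exactly one reduced way to do so.
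\end{proof}

\subsection{Statement for the even case}

Let \(m:V\to\ZZ\) be a map with support \(S=S(m)\). We assume
\begin{description}
\item[(T)] \(S\) is \(T\)-finite and \(h_0\)-positive.
\end{description}
Let \(\Lambda(m)\) be the support of the series \(F(m):=\prod_{s\in S}(1-e^s)^{m(s)}\). The positivity in {\bf(T)} is only a normalization, by Lemma \ref{lemm:chamber} below. Since \(0\in\Lambda(m)\), any quadric containing \(\Lambda(m)\) is of the form \(Q_\rho\) for a suitable bilinear form.

\begin{theo}\label{theo:even}
Assume {\bf(T)}, and assume that \(m\geqq0\) on every isotropic wall. The following conditions are equivalent.
\begin{description}
\item[(L1)] \(\Lambda(m)\subset Q_\rho\).
\item[(L2)] \(F(m)=D(\Pi)\) for a \(T\)-finite datum \(\Pi\) on \(Q_\rho\) whose generators are even and have \(c_i=\pm1\).
\end{description}
\end{theo}

Recall that \(\g(\Pi)\), with even generators, is a \emph{Borcherds algebra} if \(a_{ij}\leqq0\) for \(i\neq j\), and \(2a_{ij}/a_{ii}\in\ZZ\) whenever \(a_{ii}>0\) \cite{Bo}. It is a Kac--Moody algebra if moreover all \(a_{ii}>0\). Consider the condition
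\begin{description}
\item[(B)] \((x,y)\leqq0\) for \(x,y\in T^\vee\), and \((s,s)>0\) for \(s\in S\setminus T^\vee\).
\end{description}
Under {\bf(B)} no isotropic wall meets \(S\), so Theorem \ref{theo:even} applies.

\begin{coro}\label{coro:B}
Assume {\bf(T)} and {\bf(B)}. Then \(\Lambda(m)\subset Q_\rho\) if and only if {\bf(L2)} holds with a Borcherds algebra \(\g(\Pi)\). If in addition \(m\geqq0\), we can take all \(c_i=1\). Then \(m\) is the root multiplicity function and \(S\cap Q_\rho\) is the set of simple roots. In this case the algebra is a Kac--Moody algebra exactly when \(S\cap Q_\rho\cap T^\vee=\emptyset\).
\end{coro}

Every symmetrizable Kac--Moody algebra occurs here. Indeed, {\bf(T)} and {\bf(B)} hold when \(T\) is the interior of the Tits cone, by \cite[Propositions 3.12, 5.2 and 5.8]{Ka3}. In the three classical situations {\bf(B)} is automatic.

\begin{coro}\label{coro:three}
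Assume {\bf(T)}, with \(m\) of arbitrary sign, and let \(\Lambda(m)\subset Q_\rho\).
\begin{enumerate}
\item Let the form be positive definite and \(T=V^*\). Then \(F(m)=\prod_{\alpha\in R^+}(1-\chi(\alpha)e^\alpha)\) for a reduced finite root system \(R\) and a character \(\chi:\ZZ R\to\{\pm1\}\).
\item Let the form be positive semidefinite with radical \(\RR\delta\), let \(T=\{h\mid h(\delta)>0\}\), and let \(\rho(\delta)\neq0\). Then \(F(m)\) is a finite product of denominators of mutually orthogonal finite and affine Kac--Moody root systems, each twisted by a character with values \(\pm1\).
\item Let the form have signature \((N,1)\), and let \(T^\vee\) be the closed forward light cone. Then \(F(m)\) is the denominator of a Borcherds algebra, twisted by a character with values \(\pm1\).
\end{enumerate}
If \(m\geqq0\), the characters can be taken trivial.
\end{coro}

The theorems of \cite{AK} are the case \(m\geqq0\) of (1) and the irreducible case \(m\geqq0\) of (2).

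\subsection{Proof for the even case}

The implication {\bf(L2)}\(\Rightarrow\){\bf(L1)} is {\bf(C1)}. For the converse we introduce
\[
 \nabla_\rho e^\lambda:=q_\rho(\lambda)e^\lambda,\qquad
 \{e^\lambda,e^\mu\}:=(\lambda,\mu)e^{\lambda+\mu}.
\]
A series \(F\) is supported on \(Q_\rho\) if and only if \(\nabla_\rho F=0\). We have
\[
 \nabla_\rho(FG)=F\nabla_\rho G+G\nabla_\rho F+2\{F,G\}.
\]
For a subspace \(U\), let \(F_U\) be the product of the factors of \(F=F(m)\) with \(s\in U\). For a line we write \(f_\ell\) instead of \(F_\ell\). If \(h\in T\) vanishes nowhere on \(S\), let \(F^h\) be the product obtained by replacing \(s\) by \(-s\) whenever \(h(s)<0\). We expand it in \(h\)-finite series.

\begin{lemm}\label{lemm:chamber}
Assume {\bf(T)} and {\bf(L1)}. Then each \(F^h\) is supported on some \(Q_{\rho'}\). If an element of \(T\) vanishes on \(U\), then \(S\cap U\) is finite and \(F_U\) is supported on some \(Q_{\rho'}\).
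\end{lemm}

\begin{proof}
Write \(F=(A/B)G\), where the polynomials \(A,B\) collect the finitely many factors with \(h(s)<0\). The support of \(G\) is both \(h_0\)-finite and \(h\)-finite. After multiplication by \(B^3\), the equation \(\nabla_\rho(AG/B)=0\) no longer involves \(1/B\). So it also holds when \(1/B\) is expanded with respect to \(h\). That expansion is a monomial multiple of \(F^h\). Thus \(F^h\) is supported on a translate of \(Q_\rho\) which contains \(0\), and such a translate is some \(Q_{\rho'}\).

Next choose \(h_1\in T\) vanishing on \(U\) but nowhere on \(S\setminus U\), and put \(h=h_1+\varepsilon h_0\) with small \(\varepsilon>0\). Then
\begin{equation}\label{eq:face}
 F^h=F_UG,\qquad\text{where \(G-1\) has \(h_1\)-positive support.}
\end{equation}
Hence \(F_U\) is the part of \(F^h\) lying on \(U\).
\end{proof}

\begin{lemm}\label{lemm:line}
Assume {\bf(T)} and {\bf(L1)}, and let \(\ell\) be a wall meeting \(S\).
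\begin{enumerate}
\item If \(\ell\) is anisotropic, then \(f_\ell=1-a\) with \(a=\pm e^\alpha\), and \(\alpha^\vee(S)\subset\ZZ\). The substitution \(r_a(e^\lambda):=e^\lambda a^{-\alpha^\vee(\lambda)}\) carries each \(f_{\ell'}\) to \(f_{w_\alpha\ell'}\), up to the inversion \(e^\lambda\mapsto e^{-\lambda}\).
\item If \(\ell\) is isotropic and \(m\geqq0\) on \(\ell\), then \((\ell,S)=0\).
\end{enumerate}
\end{lemm}

\begin{proof}
We use (\ref{eq:face}) with \(U=\ell\). On each translate of \(\ell\), the series \(G\) has finitely many terms. By induction on the height, the exponents of the factors of \(F^h\) lie in the monoid generated by its support.

(1) A translate of \(\ell\) meets \(Q_{\rho'}\) in at most two points. Thus \(f_\ell=1-ce^\alpha\) with \(c\neq0\). Inversion multiplies \(f_\ell\) by \(\pm e^\mu\) for some \(\mu\), so \(c=\pm1\).

A nonzero part of \(F^h\) on a translate of \(\ell\) has at most two terms and is divisible by \(1-a\). So it equals \(c'e^\lambda(1-a^n)\) with \(n\in\NN\). The calculation of \cite{AK} gives
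\begin{equation}\label{eq:two}
 \alpha,\ \lambda,\ \lambda+n\alpha\in Q_{\rho'},\quad n\neq0
 \quad\Longrightarrow\quad \alpha^\vee(\lambda)=1-n .
\end{equation}
This proves the integrality. It also shows that the corresponding part \(c'e^\lambda(1+a+\dots+a^{n-1})\) of \(G\) is \(r_a\)-invariant. Hence \(\log G\) is invariant, and we compare its parts on the different lines.

(2) Here \(f_\ell\) is a polynomial with at least two terms. So every translate of \(\ell\) meeting the support of \(F^h\) meets \(Q_{\rho'}\) twice. Applied to \(\ell\) itself, this gives \(\rho'(\ell)=0\). Then \(q_{\rho'}(\lambda+\beta)=q_{\rho'}(\lambda)+2(\lambda,\beta)\) for \(\beta\in\ell\), so the support is orthogonal to \(\ell\).
\end{proof}

The next proposition is the wall-crossing argument. We state it in both settings, since it is needed again in \S3.

\begin{prop}\label{prop:wall}
In either setting, let \(F\) be a product of integer powers of factors \(1-u\), whose weights form a \(T\)-finite and \(h_0\)-positive family \(S\). Let \(F\) be supported on \(Q_\rho\). Assume that, for every wall \(\ell\) meeting \(S\), we have \(f_\ell=D(\Pi_\ell)\) for a finite reduced datum \(\Pi_\ell\) with weights on \(\ell\), of one of the following types.
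\begin{description}
\item[(W1)] It has a single generator, of anisotropic weight \(\alpha\). Either this generator is even or \(\alpha^\vee(S)\subset2\ZZ\).
\item[(W2)] The line \(\ell\) is isotropic. Either all generators are odd or \((\ell,S)=0\).
\end{description}
Then the reduced datum \(\Pi\) with \(D(\Pi)=F\) is \(T\)-finite. Moreover, each positive root with weight outside \(T^\vee\) becomes, after finitely many reflections, a root of one of the \(\Pi_\ell\).
\end{prop}

\begin{proof}
Let \(h\in T\) lie outside a suitable countable union of hyperplanes. Then the segment from \(h_0\) to \(h\) crosses the annihilators of finitely many lines meeting \(S\), one at a time. We show that at each crossing \(\Pi\) can be reflected in the generators of \(\Pi_\ell\), and that the result is the reduced datum of the product with \(f_\ell\) inverted.

This suffices. Indeed, by Lemma \ref{lemm:exist} the final datum has \(h\)-positive weights, and by {\bf(C4)} only finitely many roots have changed sign. So the roots of \(\Pi\) are \(h\)-finite, and those of negative height belonged to some \(\Pi_\ell\) on the way. Finally, every element of \(T\) is a convex combination of such \(h\).

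Consider one crossing, at \(h_1\). Thus \(h_1\) vanishes on \(\ell\) and is positive on \(S\setminus\ell\). The weights of \(\Pi\) lie in the monoid generated by \(S\), and each weight carries finitely many generators. Hence the generators with \(h_1=0\) lie on \(\ell\), and they form \(\Pi_\ell\) by uniqueness. The others lie on an \(h_1\)-finite family of translates \(L\) of \(\ell\). Write \(F=f_\ell G\); the support of \(G\) is \(h_1\)-finite. For a generator \(j\notin\Pi_\ell\), let \(M_j\) be the span of the iterated brackets of \(X_j\) with generators of \(\Pi_\ell\).

\smallskip
\emph{Claim: each \(L\neq\ell\) carries finitely many generators, and their spaces \(M_j\) are finite-dimensional.}

We use induction on \(h_1(L)\). Let \(\Pi'\) consist of the generators with \(h_1<h_1(L)\). The root spaces of \(\Pi'\) off \(\ell\) are spanned by brackets of the spaces \(M_j\) with \(j\in\Pi'\setminus\Pi_\ell\). By induction these roots form an \(h_1\)-finite family. So \(G':=D(\Pi')/f_\ell\) has \(h_1\)-finite support. The part of \(G'-G\) on \(L\) is
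\[
 \sum_{\alpha_j\in L}\sch M_j,\qquad
 \sch M_j:=\sum_\mu\sdim(M_j)_\mu\,u^\mu .
\]
Therefore this series has finite support.

Suppose {\bf(W2)} holds. If \((\ell,L)=0\), then \(\sch M_j=v_j\), and the claim follows from reducedness. Otherwise \(L\) meets the quadric in one point. In this case the generators of \(\Pi_\ell\) are odd, so they anticommute and have square zero. Hence \(M_j\) is finite-dimensional.

Suppose {\bf(W1)} holds, and let \(v\) be the signed monomial of \(\Pi_\ell\). At most two points of \(L\) carry generators. By {\bf(C3)} and the evenness in {\bf(W1)}, the space \(M_j\) is finite-dimensional if \(\alpha^\vee(\alpha_j)\in-\NN_0\). Otherwise \(\sch M_j=v_j/(1-v)\). By reducedness, the infinite series coming from one point do not cancel each other. So if one occurs, both points give infinite series, and these points are \(\gamma\) and \(\gamma+n\alpha\) with \(n\in\NN\). Then \(\alpha^\vee(\gamma)=1-n\in-\NN_0\) by (\ref{eq:two}), a contradiction. The claim is proved.

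\smallskip
We can now reflect in the generators of \(\Pi_\ell\), one after another, and obtain a datum \(\Pi^*\). Each remaining \(v_j\) is multiplied by a signed monomial depending only on \(\alpha_j\). The induced map on weights is injective: it is \(w_\alpha\) in case {\bf(W1)}, and in case {\bf(W2)} it translates the weights not orthogonal to \(\ell\) by a fixed vector of \(\ell\). Hence \(\Pi^*\) is reduced.

The positive roots of \(\Pi^*\) off \(\ell\) are \(h_1\)-positive, and those on \(\ell\) are finite in number and lie on one ray. So \(D(\Pi^*)\) is defined. By {\bf(C4)} it equals \(f_\ell^*G\), where \(f_\ell^*\) is \(f_\ell\) with all monomials inverted.

It remains to check that the weights of \(\Pi^*\) lie in the monoid \(M^*\) generated by \(S\setminus\ell\) and \(-(S\cap\ell)\). If not, take a weight \(\gamma\notin M^*\) for which \((h_1(\gamma),-h_0(\gamma))\) is lexicographically least. It is not a sum of two or more weights of generators. So the term of \(D(\Pi^*)\) at \(\gamma\) is \(-\sum_{\alpha_j=\gamma}v_j\neq0\). But \(f_\ell^*G\) is supported in \(M^*\), a contradiction.
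\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:even}]
Assume {\bf(L1)} and work in the even setting. By Lemma \ref{lemm:line}, an anisotropic wall satisfies {\bf(W1)} with the generator \(a\). An isotropic wall satisfies {\bf(W2)} with \(m(s)\) generators \(e^s\) for each \(s\in S\cap\ell\). Now Proposition \ref{prop:wall} gives {\bf(L2)}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{coro:B}]
Take the reduced datum just obtained. A generator with \(\alpha_i\notin T^\vee\) is reflectable. Its weight lies on a wall meeting \(S\), so \(a_{ii}>0\). Two generators with weights in \(T^\vee\) have \(a_{ij}\leqq0\). Thus \(\g(\Pi)\) is a Borcherds algebra.

We recall why \(q_\rho(\bar\mu)<0\) for every non-simple \(\mu\in\Delta^+\) (cf.~\cite[\S11.13]{Ka3}). Suppose \(a_{ii}>0\) and \((\bar\mu,\alpha_i)>0\) for some \(i\). Then the reflected root is positive and lower, and
\[
 q_\rho(\bar\mu)=q_\rho(w_{\alpha_i}\bar\mu)-2(\bar\mu,\alpha_i)<0
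\]
by induction. Otherwise every term of \(q_\rho(\bar\mu)=\sum\mu_i(\alpha_i,\bar\mu-\alpha_i)\) is non-positive. If all terms vanished, the simple summands of \(\mu\) would be mutually orthogonal, and \(\mu\) would not be a root.

So the only roots with weight on \(Q_\rho\) are simple. Suppose some \(c_i=-1\), and choose such an \(\alpha_i\) of least height. Then \(m(\alpha_i)\) is minus the number of generators of this weight. Hence \(m\geqq0\) forces all \(c_i=1\), and the other assertions follow.
\end{proof}

\begin{proof}[Proof of Corollary \ref{coro:three}]
Assertion (3) is a case of Corollary \ref{coro:B}. In (1) and (2) we have \(Q_\rho\cap T^\vee=\{0\}\). So the \(\alpha_i\) have positive norms and pairwise non-positive inner products in a semidefinite space, and they are finite in number. The generalized Cartan matrix is positive semidefinite, so its components are of finite or affine type \cite[Chapter 4]{Ka3}. Since \(h_0(\alpha_i)>0\), the weights in each component are linearly independent. In (1) this excludes affine components.
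\end{proof}

\begin{rema}
Both counterexamples in \cite{AK} are twisted denominators. The product \((1+e^\alpha)(1+e^\beta)(1-e^{\alpha+\beta})\) is Corollary \ref{coro:three} (1) for \(A_2\) with \(\chi(\alpha)=\chi(\beta)=-1\). The product for \(1-2X\) is Corollary \ref{coro:B} with \(V=\RR\) negative definite and \(T\) a half-line; here \(\Pi\) has two generators of weight \(1\).
\end{rema}

\begin{rema}
A sphere cannot be replaced by a strictly convex hypersurface. Let \(s_1,\dots,s_4\) be a basis of \(\RR^4\), and put \(s_5=-s_1-\dots-s_4\). In \(\prod(1-e^{s_i})\) the empty subset and the full subset cancel. The other \(30\) subset sums are all vertices of their convex hull. However, \(\{\pm s_i\}\) is not a root system for any inner product, since the five vectors would have to be mutually orthogonal.
\end{rema}

\section{The case corresponding to Lie superalgebras}

\subsection{Statement for the super case}

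In this section we take one of the two cones used in \cite{AK}.
\begin{description}
\item[(F)] \(T=V^*\), so that \(S\) is finite. In this case we put \(\delta=0\).
\item[(A)] \(T=\{h\mid h(\delta)>0\}\), where \(\delta\neq0\) lies in the radical of the form.
\end{description}
Every line other than \(\RR\delta\) is a wall. We assume nothing about the sign of \(m\) or the signature of the form.

\begin{theo}\label{theo:super}
Assume {\bf(T)}, and either {\bf(F)} or {\bf(A)}. The following conditions are equivalent.
\begin{description}
\item[(S1)] \(\Lambda(m)\subset Q_\rho\).
\item[(S2)] \(F(m)=D(\Pi)\) for a \(T\)-finite datum \(\Pi\) on \(Q_\rho\) over \(k=\CC\), such that only finitely many rows of the Cartan matrix are nonzero and each indecomposable component of \(\g(\Pi)\) is finite-dimensional or affine.
\end{description}
Under {\bf(F)}, the algebra \(\g(\Pi)\) is finite-dimensional.
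\end{theo}

Here ``affine'' includes the twisted types. A zero row gives a single factor \((1-u)^{\pm1}\) whose weight is orthogonal to all other weights. The remaining finite-dimensional components are those listed in \S1, by Kac's classification \cite{Ka1}.

The constants \(c_i\) need not be real. For example,
\[
 \frac{(1-x/y)(1-xy)}{(1+x+x^2)(1+y+y^2)}
\]
is a twisted denominator of \(\mathfrak{gl}(2|2)\) whose constants are cube roots of unity.

\subsection{Proof for the super case}

Again {\bf(S2)}\(\Rightarrow\){\bf(S1)} is {\bf(C1)}, so we assume {\bf(S1)} from now on.

For each line \(\ell\neq\RR\delta\) meeting \(S\), take the lowest element of \(S\cap\ell\) and its negative. Let \(R\) be the set of all these vectors. We call its anisotropic elements, and their lines, \emph{real}. We call \(\ell\) \emph{null} if \((\ell,S)=0\).

By Lemma \ref{lemm:line}, the real reflections preserve \(R\). A plane not containing a nonzero multiple of \(\delta\) contains finitely many elements of \(R\). Now two reflections in an indefinite plane generate a group with infinite orbits, unless their lines are equal or orthogonal. Two distinct reflections in a degenerate plane always do so. We obtain the following facts.
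\begin{description}
\item[(R1)] An indefinite plane contains at most two real lines, and if there are two, they are orthogonal. In particular, real vectors whose norms have opposite signs are orthogonal.
\item[(R2)] A degenerate plane containing two real lines has radical \(\RR\delta\).
\end{description}

First we determine the planes in which isotropic lines interact with other lines. We write \(\doteq\) for equality of rational functions up to a monomial factor.

\begin{lemm}\label{lemm:plane}
Let \(P\) be spanned by an isotropic \(\theta\in R\) and some \(\gamma\in R\) with \((\theta,\gamma)\neq0\). Then \(F_P\) has one of the following forms, where \(a,b,u,u'\) are monomials over \(\CC\), the weights \(\alpha,\beta\) of \(a,b\) are real, and the factors of the denominators have isotropic weights.
\begin{description}
\item[(P1)] \(F_P\doteq\dfrac{1-a}{(1-u)(1-u/a)}\).
\item[(P2)] \(F_P\doteq\dfrac{(1-a)(1-b)}{(1-u)(1-u')(1-u/a)(1-u'/a)}\), where \(u,u'\) have the same weight, \(uu'=ab\) and \(u'\neq-u\).
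\item[(P3)] \(F_P\doteq\dfrac{(1-a)(1-b)}{(1+ab)(1+b/a)}\).
\end{description}
\end{lemm}

\begin{proof}
The plane is indefinite. Choose an isotropic basis \(\xi,\eta\) with \(\xi\in\RR\theta\), and regard \(e^{s\xi+t\eta}\) as the function \(\exp(sx+ty)\) on \(\CC^2\). By Lemma \ref{lemm:chamber}, an exponential multiple \(\Phi\) of \(F_P\) satisfies \(\Phi_{xy}=\kappa\Phi\) for a constant \(\kappa\). Write
\[
 \Phi=\varphi(x)\psi(y)N(x,y),
\]
where \(N\) is the product of \(a^{1/2}-a^{-1/2}\) over the real factors \(1-a\) of \(F_P\).

If \(\RR\xi\) meets \(S\), then \(\varphi\) has a zero or a pole. Indeed, if \(s\xi\in S\) has the largest \(|s|\), then only one factor vanishes at \(x=2\pi i/s\). The same holds for \(\psi\) and \(\RR\eta\). The differential equation reads
\[
 (\varphi'/\varphi)(\psi N)_y+(\psi N)_{xy}=\kappa\psi N .
\]
We take the residue at any zero or pole \(x_0\) of \(\varphi\), and argue symmetrically at any zero or pole \(y_0\) of \(\psi\). This shows that
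\begin{equation}\label{eq:res}
 \psi(y)N(x_0,y)\quad\text{and}\quad\varphi(x)N(x,y_0)\quad\text{are constant.}
\end{equation}
If there were no real line, then \(\psi\) would be constant, and \(\RR\xi\) would be the only line of \(P\) meeting \(S\). So there is a real line. After rescaling the basis and translating the coordinates, its monomial is \(a=e^{x-y}\). If it is the only real line, then (\ref{eq:res}) with \(y_0=x_0\) gives {\bf(P1)}, with \(u=e^{x-x_0}\).

Otherwise, by {\bf(R1)}, we may assume that the only other real monomial is \(b=e^{t(x+y)}\) with \(t>0\). Put \(\omega=2\pi i\). By (\ref{eq:res}) with \(y_0=x_0\), both \(\varphi\) and \(\psi\) have the polar divisor
\[
 (x_0+\omega\ZZ)+(-x_0+t^{-1}\omega\ZZ).
\]
This divisor is unchanged if \(x_0\) is replaced by any of its points. Comparing \(x_0\) with \(x_0+\omega\) gives \(t\in\ZZ\). Comparing \(-x_0\) with \(-x_0+t^{-1}\omega\) gives \(t^{-1}\in\ZZ\). Hence \(t=1\), and we get the formula in {\bf(P2)} with \(u=e^{x-x_0}\) and \(u'=e^{x+x_0}\). When \(u'=-u\), it becomes {\bf(P3)}.
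\end{proof}

Thus a non-null isotropic line is of one of two kinds. It is \emph{single} if \(f_\ell=(1-u)^{-1}\). It is \emph{double} if \(f_\ell=(1-u)^{-1}(1-u')^{-1}\), with \(u,u'\) of the same weight and \(u+u'\neq0\). The isotropic lines in {\bf(P1)} and {\bf(P3)} are single, and those in {\bf(P2)} are double. The lemma also gives the following fact.
\begin{description}
\item[(R3)] If \(\theta,\theta'\in R\) are isotropic and not orthogonal, then \(\theta+\theta'\) or \(\theta-\theta'\) lies on a real line.
\end{description}

Next we decide which real vectors are to be odd. Call real vectors \(\alpha,\beta\) \emph{linked} if they span a plane of type {\bf(P3)}. Then their norms are opposite and \(\alpha\pm\beta\in R\). Call a real vector \(\alpha\) \emph{flexible} if \(\alpha^\vee(S)\subset2\ZZ\). Real reflections preserve both notions.

\begin{lemm}\label{lemm:parity}
There is a set \(O\) of flexible real vectors, stable under \(-1\) and under all real reflections, which contains exactly one member of each linked pair.
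\end{lemm}

\begin{proof}
\emph{Step 1: if \(\alpha\) and \(\alpha'\) are linked to \(\beta\), then both or neither are flexible.}
They have the same norm, and we may assume \(t:=(\alpha,\alpha')/(\alpha,\alpha)\geqq0\). If \(t=1\), then \(\alpha-\alpha'\in\RR\delta\) by {\bf(R2)}, so \(\alpha^\vee=\alpha'^\vee\). If \(t\neq1\), then \(\alpha+\beta\) and \(\alpha'+\beta\) are not orthogonal. Their sum is orthogonal to neither \(\alpha\) nor \(\beta\), so by {\bf(R1)} it is not on a real line. By {\bf(R3)}, the vector \(\alpha-\alpha'\) is on a real line. The reflection in that line exchanges \(\alpha\) and \(\alpha'\).

\emph{Step 2: if \(\alpha\) and \(\beta\) are linked, then one of them is flexible.}
Suppose \(\alpha\) is not flexible. On a non-null line, all elements of \(S\) are integer multiples of the lowest one. So \(\alpha^\vee(\gamma)\) is odd for some \(\gamma\in R\). Changing the sign of \(\beta\) if necessary, we may assume that \(\gamma\) is not orthogonal to \(\theta=\alpha+\beta\). The line of \(\theta\) is single, so the plane \(P\) spanned by \(\theta\) and \(\gamma\) has type {\bf(P1)} or {\bf(P3)}.

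In type {\bf(P3)}, the vector \(\theta\) is a sum of two real vectors of \(P\) with opposite norms. By {\bf(R1)}, the form \(\alpha^\vee\) takes the values \(0\) and \(2\) on them. Then it is even on all of \(R\cap P\), which is false.

So \(R\cap P=\{\pm\theta,\pm\eta,\pm(\theta+\eta)\}\), where \(\eta\) is real and \(w_\eta\theta=\theta+\eta\). It follows that \(\alpha^\vee(\eta)\) is odd. By {\bf(R1)}, the norm of \(\eta\) has the same sign as that of \(\alpha\), and \(\eta\) is orthogonal to \(\beta\). Hence \(\alpha':=w_\eta\alpha\) equals \(\alpha+\eta\), and \(\alpha^\vee(\alpha')\) is odd.

If \(\beta\) is not flexible either, we find in the same way \(\beta'=w_\zeta\beta\) with \(\beta^\vee(\beta')\) odd, where the norm of \(\zeta\) has the same sign as that of \(\beta\). The vectors \(\alpha'\pm\beta'=w_\zeta w_\eta(\alpha\pm\beta)\) are isotropic elements of \(R\). One of them, say \(\theta'\), is not orthogonal to \(\theta\), because \((\theta,\alpha')\neq0\). Both \(\alpha^\vee\) and \(\beta^\vee\) are odd on \(\theta\pm\theta'\). This contradicts {\bf(R1)} and {\bf(R3)}.

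\emph{Step 3.}
Consider the graph whose edges are the linked pairs. Each connected component has two sides, distinguished by the sign of the norm. By Steps 1 and 2, at least one side consists of flexible vectors. We put the negative side into \(O\) if it does, and the positive side otherwise. This rule has the required invariance.
\end{proof}

Now we pass to the super setting. For a complex monomial \(u=ce^\lambda\) we write \([u]=[c]e^\lambda\). For each line \(\ell\neq\RR\delta\) meeting \(S\), we define a reduced datum \(\Pi_\ell\) as follows.
\begin{itemize}
\item If \(\ell\) is real and \(f_\ell=1-a\), take the even generator \([a]\) when \(\alpha\notin O\), and the odd generator \([-a]\) when \(\alpha\in O\).
\item If \(\ell\) is single or double, take the odd generator \([u]\), or the two odd generators \([u]\) and \([u']\).
\item If \(\ell\) is null, take \(|m(s)|\) generators \(e^s\) for each \(s\in S\cap\ell\), which are odd when \(m(s)<0\).
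\end{itemize}
Each \(\Pi_\ell\) satisfies {\bf(W1)} or {\bf(W2)}. Put \(\hat f_\ell:=D(\Pi_\ell)\) and \(\hat F:=\prod_{\ell\neq\RR\delta}\hat f_\ell\). The evaluation \([c]\mapsto c\) carries \(\hat f_\ell\) to \(f_\ell\).

We must show that the quadric condition survives this lifting. For a series \(G\) with leading term \(1\), put
\begin{equation}\label{eq:E}
 \EE_\rho(G):=\frac{\nabla_\rho G}{G}=\nabla_\rho\log G+\{\log G,\log G\}.
\end{equation}
We write \(\equiv\) for equality modulo series supported on \(\RR\delta\). Since \(\delta\) is in the radical, a factor of \(G\) supported on \(\RR\delta\) does not affect \(\EE_\rho(G)\) modulo such series.

\begin{lemm}\label{lemm:lift}
We have \(\EE_\rho(\hat F)\equiv0\).
\end{lemm}

\begin{proof}
Let \(P\) be a plane containing two distinct non-orthogonal lines of \(R\), and let \(\hat F_P\) be the product of the \(\hat f_\ell\) with \(\ell\subset P\). We first show that \(\EE_{\rho_P}(\hat F_P)\equiv0\) for some \(\rho_P\).

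Suppose \(P\) is as in Lemma \ref{lemm:plane}. In types {\bf(P1)} and {\bf(P2)} the real vectors are not flexible, so they are not in \(O\). In type {\bf(P3)} we may assume \(\beta\in O\) and \(\alpha\notin O\), and we put \(d=[-b]\). Omitting the brackets, we have the following identities in \(k[V]\):
\begin{align*}
 1-a&=(1-u)-a(1-u/a),\\
 (1-a)(1-b)&=(1-u)(1-u')-a(1-u/a)(1-u'/a),\\
 (1-a)(1+d)&=(1-ad)-a(1-d/a).
\end{align*}
So in each type \(\hat F_P\doteq 1/g'-[a]/g\), where \(g\) and \(g'\) are supported on the two isotropic lines of \(P\). The support of \(\hat F_P\) therefore lies on a translate of the isotropic cone of \(P\), as required.

In the remaining case all of \(R\cap P\) is real. By {\bf(R1)} and {\bf(R2)}, the plane is definite or has radical \(\RR\delta\). Thus \(R\cap P\) is a reduced finite or affine root system with two simple roots, on lines \(\ell_1\) and \(\ell_2\). The reflections permute the \(\Pi_\ell\), up to inversion. This follows from Lemma \ref{lemm:line}, from the stability of \(O\), and from the equality \(r_a=r_{-a}\) for flexible \(\alpha\).

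The anisotropic roots of \(\Pi_{\ell_1}\cup\Pi_{\ell_2}\) are the conjugates of the simple roots and the doubles of the odd ones, each with multiplicity one \cite{Ka2}. Its other roots have weights in \(\RR\delta\). Hence \(\hat F_P\) differs from \(D(\Pi_{\ell_1}\cup\Pi_{\ell_2})\) by a factor supported on \(\RR\delta\), and {\bf(C1)} applies.

Now we sum over the planes. Put \(\partial e^\lambda:=h_0(\lambda)e^\lambda\). On a line, every linear form is a multiple of \(h_0\). So by {\bf(C1)}, the series \(\EE_{\rho'}(\hat f_\ell)\) is a real multiple of \(\partial\log\hat f_\ell\) for every \(\rho'\). Put
\[
 Y_P:=\sum_{\ell,\ell'\subset P,\ \ell\neq\ell'}\{\log\hat f_\ell,\log\hat f_{\ell'}\}.
\]
For the planes just treated, (\ref{eq:E}) shows that \(Y_P\) is congruent to a real combination of the series \(\partial\log\hat f_\ell\). For all other planes \(Y_P=0\). Only finitely many \(P\) contribute below a given height. Therefore
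\[
 \EE_\rho(\hat F)=\sum_\ell\EE_\rho(\hat f_\ell)+\sum_PY_P
 \equiv\sum_{\ell\neq\RR\delta}t_\ell\,\partial\log\hat f_\ell,\qquad t_\ell\in\RR .
\]
After evaluation the left side is congruent to \(\EE_\rho(F(m))=0\). Since \(\log f_\ell\neq0\), every \(t_\ell\) vanishes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:super}]
We build a reduced datum \(\Pi\) on \(Q_\rho\), with no weight on \(\RR\delta\), such that \(\log D(\Pi)\equiv\log\hat F\). We proceed by height, as in Lemma \ref{lemm:exist}. Let \(c\,e^\lambda\) be a lowest term of \(\log D(\Pi)-\log\hat F\) off \(\RR\delta\). It is also a lowest term, after \(1\), of the product of the factors of \(D(\Pi)/\hat F\) off \(\RR\delta\). So \(c\in k\). By {\bf(C1)}, Lemma \ref{lemm:lift} and (\ref{eq:E}), we have \(q_\rho(\lambda)c=0\). Hence \(\lambda\in Q_\rho\), and the term can be removed by new generators.

In the end \(D(\Pi)\) is \(\hat F\) times a product of factors with weights on \(\RR\delta\). This product satisfies the hypotheses of Proposition \ref{prop:wall}, so \(\Pi\) is \(T\)-finite.

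We now evaluate the constants in \(\CC\). Then \(F(m)=D(\Pi)g\), where \(g\) is supported on the ray of \(\delta\). By (\ref{eq:E}) we have \(\nabla_\rho g=0\). If \(g\neq1\), this forces \(\rho(\delta)=0\). In that case we write \(g=\prod_j(1-c_je^{t_j\delta})\) and add the even generators \(c_je^{t_j\delta}\), whose rows are zero. We have obtained a \(T\)-finite datum with \(D(\Pi)=F(m)\).

Under {\bf(F)} we have \(0\in T\). So there are finitely many roots, and the proof is complete.

Under {\bf(A)} we discard the generators with zero rows and identify what remains. Choose finitely many real vectors spanning the same space as all real vectors. Each real \(\alpha\) is non-orthogonal to one of them, say \(\beta\). By {\bf(R1)}, the product of the integers \(\alpha^\vee(\beta)\) and \(\beta^\vee(\alpha)\) lies between \(1\) and \(4\). So only finitely many real norms occur. Together with Lemma \ref{lemm:plane}, this shows that the inner product takes finitely many values on \(R\times R\).

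By the last assertion of Proposition \ref{prop:wall}, every root with weight off \(\RR\delta\) has multiplicity one and has weight in \(R\cup2R\). In particular the norms of the roots are bounded. The Cartan matrix has finite rank and finitely many distinct entries, so it has finitely many distinct rows.

Suppose \(n\geqq2\) generators have the same row as the generator \(i\). They are reflectable, so they are isotropic and odd by {\bf(C3)}. Choose \(j\) with \(a_{ij}\neq0\). Reflecting in all \(n\) generators produces a root of norm \(a_{jj}+2na_{ij}\). So \(n\) is bounded, and the set \(I\) of remaining generators is finite.

A root space with weight on \(\RR\delta\) is spanned by brackets of the \(X_i\) with root spaces off \(\RR\delta\). Its dimension is therefore at most \(\#I\), and the algebra has polynomial growth. By van de Leur's theorem \cite{Le} (see also \cite[Theorem 1.1]{HS}), a contragredient Lie superalgebra of polynomial growth, whose Cartan matrix is symmetrizable, indecomposable and without zero rows, is finite-dimensional or affine. This gives {\bf(S2)}.
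\end{proof}

\begin{rema}\label{rema:false}
One might expect that, for every cone \(T\) and every \(m\) satisfying {\bf(T)}, the inclusion \(\Lambda(m)\subset Q_\rho\) implies \(F(m)=D(\Pi)\) for a \(T\)-finite datum over \(\CC\). This is false.

Let \(\epsilon_1,\epsilon_2,\epsilon_3,\epsilon_4\) be an orthogonal basis with norms \(1,1,-1,0\), and put \(x_i=e^{\epsilon_i}\). Define
\begin{align*}
 N&=(1-x_1)(1-x_2)(1-x_1x_2)(1-x_1/x_2)(1-x_3),\\
 K&=(1+x_1x_3)(1+x_1/x_3)(1+x_2x_3)(1+x_3/x_2),\\
 \chi&=\textstyle\prod_{i=1}^3(x_i^{1/2}+x_i^{-1/2}),\\
 F&=\frac NK\Bigl(1-\frac{x_4K\chi}{x_1x_3}\Bigr)=\frac NK-\frac{x_4N\chi}{x_1x_3}.
\end{align*}
Let \(T\) be a thin cone around the coordinate function \(\epsilon_4^*\), and let \(h_0(\epsilon_1)>h_0(\epsilon_3)>h_0(\epsilon_2)>0\). Then \(F=F(m)\) for some \(m\) satisfying {\bf(T)}.

The quotient \(N/K\) is a twisted denominator of \(\mathfrak{osp}(5|2)\), and \(N\chi\) is a Weyl numerator of \(B_2\times A_1\). The supports of \(N/K\) and \(N\chi/(x_1x_3)\) lie on quadrics with the same centre \(\frac12(\epsilon_1+\epsilon_2-\epsilon_3)\). So \(F\) is supported on \(Q_\rho\) for a suitable value of \(\rho(\epsilon_4)\). Both \(\epsilon_2^\vee\) and \(\epsilon_3^\vee\) take odd values on the support of \(F\).

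Suppose \(F=D(\Pi)\) with \(\Pi\) \(T\)-finite. All generators with weights outside \(T^\vee\) are reflectable, so \(\Pi\) can be moved across any wall by reflections. We may thus assume that \(h_0\) is arbitrarily close to \(\epsilon_4^*\). Let \(U\) be the span of \(\epsilon_1,\epsilon_2,\epsilon_3\). No generator with weight in \(U\) has a zero row. Hence, at the moment of crossing, a line of \(U\) which carries roots carries either one anisotropic generator or only odd isotropic ones. Its factor cannot be \(1\), so these lines are exactly those of \(N/K\). In particular, the extreme rays through \(\epsilon_2\) and \(\epsilon_3-\epsilon_2\) carry generators.

The generator of weight \(\epsilon_2\) is even, because \(\epsilon_2^\vee\) takes odd values. The vector \(\epsilon_1-\epsilon_2\) is the weight of a generator after some reflections, so its coroot is integral on all weights. The generators on the ray of \(\epsilon_3-\epsilon_2\) therefore have weights in \(\NN(\epsilon_3-\epsilon_2)\). They are odd and their denominator is \((1+x_3/x_2)^{-1}\), so there is exactly one. Reflecting in it gives an odd generator of weight \(\epsilon_3\). This generator is not reflectable, because \(\epsilon_3^\vee\) takes odd values. We have reached a contradiction.
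\end{rema}

\end{document}
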